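\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Screening ends fast coarsening in unstable epitaxy with desorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak desorption, of strength $\alpha^2$, is thought to make epitaxial mounds coarsen asymptotically as $t^{1/2}$, because a mound of size $R$ loses an amount of order $\alpha^2/R$ of its growth velocity. We prove that in the two-dimensional continuum equation behind this law the loss is screened beyond the length $1/\lambda=12/\alpha^2$. For a circular mound it equals $(\pi/\sqrt2)\lambda^3R/(e^{\lambda R}-1-\lambda R)$ to leading order. In arbitrary surroundings, a mound that keeps a conical shape has a fixed position and a universal velocity, up to errors exponentially small in its size. Arrays of such mounds have exponentially long lifetimes. The usual scaling argument then gives logarithmic coarsening, with $t^{1/2}$ as a transient.
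\end{abstract}

\maketitle

Step-edge barriers cause a growing crystal surface to break up into mounds, whose size $\xi$ increases with time. \v{S}milauer, Rost and Krug \cite{srk} found that a little desorption accelerates this process. For their continuum equation they argued that the valley around a mound lowers its growth velocity by $\Delta v\sim\alpha^2/\xi$, where $\alpha$ is the ratio of the terrace size to the desorption length. They concluded that $\xi\sim\alpha t^{1/2}$ at late times (see also the review \cite{krug}). Without desorption, a rigorous time-averaged bound limits the exponent to $1/3$ \cite{kohnyan}.

The closest earlier work is one-dimensional. For the convective Cahn--Hilliard equation, simulations and matched asymptotics give $t^{1/2}$ coarsening \cite{bray} that becomes logarithmic beyond a P\'eclet length \cite{golovin,watson}. Those arguments rest on the kinks of an ordinary differential equation. In two dimensions the top of a mound is a point defect with infinitely many angular modes, and we know of no corresponding result. Here we prove that the mechanism of Ref.~\cite{srk} is screened in two dimensions, compute $\Delta v$ across the crossover, and bound the lifetime of conical mounds. The picture of a core that sets the rate for its whole domain is borrowed from spiral waves \cite{spiral}.

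\medskip\noindent
{\em Continuum equation and results.}
In the frame where a plane of unit slope is at rest, Eq.~(4) of Ref.~\cite{srk} reads
\begin{equation}\label{pde}
\partial_th=-\Delta^2h-\nabla\cdot[(1-|\nabla h|^2)\nabla h]-\lambda G(|\nabla h|^2),
\qquad G(s)=2\,\frac{1-s}{1+s},\qquad \lambda=\frac{\alpha^2}{12},
\end{equation}
with $\mathbf x\in\mathbb R^2$. Solutions are taken to be smooth. We write $r=|\mathbf x|$ and
\[
\hat r=\sqrt{1+r^2},\quad \Lambda=\ln(1/\lambda),\quad \nu=\lambda+1/\hat r,\quad \omega=\lambda\Lambda\nu .
\]
For radial functions, $Du=u'+u/r$, $Lu=(Du)'$ and $|u|_1=|u|+|u'|+|u/r|$. Positive constants $c,C$ are independent of $\lambda$, of time and of all sizes.

At $\lambda=0$ the slope of a cone is the Ginzburg--Landau vortex profile $U$, which solves $LU+(1-U^2)U=0$ with $U(0)=0$ and $U(\infty)=1$. It is known \cite{profile} that $U'>0$ on $[0,\infty)$, that $\mathbf n=U\mathbf e_r$ is smooth, and that $U=1-\frac12r^{-2}+O(r^{-4})$ and $U'=r^{-3}+O(r^{-5})$ at infinity.

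The first result holds for every periodic surface. Let $\langle\cdot\rangle$ be the spatial average and $\langle f\rangle_\lambda=\langle fe^{\lambda h}\rangle/\langle e^{\lambda h}\rangle$. Put $s=|\nabla h|^2$ and $p=1-s$.

\smallskip\noindent
{\bf Theorem 1.} {\em Let $0<\lambda\le1/4$ and $\mathcal E=\langle|\nabla^2h|^2+p^2\rangle_\lambda$. Every periodic solution of (\ref{pde}) satisfies}
\begin{equation}\label{moment}
\frac{d}{dt}\,\frac{\ln\langle e^{\lambda h}\rangle}{\lambda}=-\lambda\mathcal R,
\qquad \tfrac23\mathcal E\le\mathcal R\le\tfrac73\mathcal E,
\qquad \mathcal E\ge\frac{\lambda^2}{2+\lambda^2}.
\end{equation}

Thus the velocity of the top of the surface is set by its defect energy, and a valley at depth $d$ enters with weight $e^{-\lambda d}$. The second result gives the size dependence of the velocity.

\smallskip\noindent
{\bf Theorem 2.} {\em Let $\lambda$ be sufficiently small.

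(a) Equation (\ref{pde}) has a conical solution $h=v_\infty t+H(r)$ on the plane, with $H(0)=0$. Its slope $u_\infty=-H'$ obeys $|u_\infty-U|_1\le C\omega$, and $v_\infty=-\lambda^3[\Lambda+O(1)]$.

(b) For each $R\ge\lambda^{-1/2}$ there is a single radial mound on the disc $r\le R$, with zero slope and zero current at the rim, that grows steadily at velocity $v_\infty-\Delta v(R)$. For $R\le\lambda^{-3/2}$,
\begin{equation}\label{dv}
\Delta v(R)=\frac{\pi}{\sqrt2}\,\frac{\lambda^3R}{e^{\lambda R}-1-\lambda R}\,\bigl[1+O(\lambda^{1/2}\Lambda)\bigr].
\end{equation}
For all larger $R$, $|\Delta v(R)|\le C\lambda^2e^{-\lambda R/2}$.}

\smallskip
The lower end $R\sim\alpha^{-1}$ is where the fast regime of Ref.~\cite{srk} begins. For $\lambda R\ll1$, Eq.~(\ref{dv}) gives the law of that paper together with its prefactor, $\Delta v=\sqrt2\pi\alpha^2/(12R)$. For $\lambda R\gg1$ that law fails.

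The third result needs neither symmetry nor stationarity. We call a mound {\em conical out to radius $R$} during a time interval if it has a continuous tip position $\mathbf y(t)$ such that
\begin{equation}\label{conical}
|\nabla h(\mathbf y(t)+\mathbf x,t)+\mathbf n(\mathbf x)|\le\lambda^{3/4}\nu(r)\qquad\text{for } r\le R .
\end{equation}
Nothing is assumed outside this disc. Put $h_{\rm tip}(t)=h(\mathbf y(t),t)$.

\smallskip\noindent
{\bf Theorem 3.} {\em Let $\lambda$ be sufficiently small and $R\ge12\Lambda/\lambda$. A mound that is conical out to radius $R$ during $[0,t]$ satisfies}
\begin{equation}\label{frozen}
|\mathbf y(t)-\mathbf y(0)|+|h_{\rm tip}(t)-h_{\rm tip}(0)-v_\infty t|\le\lambda^{-1/2}+t\,e^{-\lambda R/3}.
\end{equation}

\medskip\noindent
{\em Exponential moment of the height.}
To prove Theorem 1 we multiply (\ref{pde}) by $e^{\lambda h}$, in the spirit of the Cole--Hopf transformation. Integration by parts gives
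\[
\langle\Delta^2h\rangle_\lambda=\lambda\Bigl\langle|\nabla^2h|^2+\frac\lambda2\,p\,(\Delta h+\lambda s)\Bigr\rangle_\lambda,
\qquad -\langle\nabla\cdot(p\nabla h)\rangle_\lambda=\lambda\langle p-p^2\rangle_\lambda .
\]
Since $G=p+p^2/(1+s)$, the terms $\lambda\langle p\rangle_\lambda$ cancel, and
\[
\mathcal R=\Bigl\langle|\nabla^2h|^2+\frac{2+s}{1+s}\,p^2+\frac\lambda2\,p\,\Delta h+\frac{\lambda^2}2(p-p^2)\Bigr\rangle_\lambda .
\]
Let $\gamma^2=\langle p^2\rangle_\lambda$. From $\langle\Delta h\rangle_\lambda=-\lambda\langle s\rangle_\lambda$ we get
\[
\mathcal E\ge\tfrac12\lambda^2(1-\gamma)_+^2+\gamma^2\ge\lambda^2/(2+\lambda^2).
\]
The first two terms of $\mathcal R$ add up to a number between $\mathcal E$ and $2\mathcal E$. By the Cauchy--Schwarz inequality and the last bound, the others are at most $[\lambda/\sqrt8+\lambda\sqrt{2+\lambda^2}/2+\lambda^2/2]\,\mathcal E\le\mathcal E/3$ in modulus. This proves (\ref{moment}).

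Jensen's inequality now gives $\langle h\rangle\le\max h_0-\lambda^3t/4$, where $h_0$ is the initial height. On the other hand $d\langle h\rangle/dt=-\lambda\langle G\rangle$ and $|G|\le2|p|$. Hence, in a system of any size,
\begin{equation}\label{floor}
\frac1t\int_0^t\langle p^2\rangle\,dt'\ge\frac{\lambda^4}{256}
\qquad\text{for } t\ge8\lambda^{-3}(\max h_0-\min h_0).
\end{equation}
This excludes any asymptotic regime with flanks of unit slope and a vanishing density of narrow valleys. It does not by itself bound the mound size, because the slope of the flanks can shift.

\medskip\noindent
{\em Velocity of a single mound.}
We turn to Theorem 2. A steady radial mound with slope $u=-\partial_rh$ carries the uphill current
\begin{equation}\label{current}
q=Lu+(1-u^2)u ,
\end{equation}
and (\ref{pde}) becomes $(rq)'/r=v+\lambda G(u^2)$. The function $P(u)=G(u^2)-(1-u^2)u$ has a double zero at $u=1$. In terms of it, $(rq)'/r-\lambda q=v+\lambda F$ with $F=P(u)-Lu$. Therefore
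\begin{equation}\label{integ}
re^{-\lambda r}q(r)=\int_0^r(v+\lambda F)\,e^{-\lambda x}x\,dx .
\end{equation}
A term $Lz$ in $F$ may be replaced by $(\lambda-1/r)Dz$, provided $q$ is replaced by $q-\lambda Dz$. We call this the {\em shift}. We iterate between (\ref{current}) and (\ref{integ}), using norms $\|g\|_W=\sup|g|/W$.

First we invert (\ref{current}). Let $\bar u$ be a profile on $(0,R)$, $R\le\infty$, which is comparable to $\min(r,1,R-r)$ and whose current $\bar q$ is uniformly small. For $M=-L+3\bar u^2-1$ with Dirichlet conditions,
\[
\int zMz\,r\,dr=\int\Bigl[\bar u^2\bigl((z/\bar u)'\bigr)^2+2\bar u^2z^2-\frac{\bar q}{\bar u}z^2\Bigr]r\,dr .
\]
The first two terms control $\int z^2r\,dr$, by Poincar\'e's inequality on unit intervals at the ends. The last is small compared with the squared $H^1$ norm of $z\mathbf e_r$, by Hardy's inequality. So $M$ is coercive, uniformly in $R$ and $\lambda$, and its Green function decays at a uniform exponential rate \cite{ct}.

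With local elliptic estimates this gives $|M^{-1}g|_1\le CW\|g\|_W$ for every weight obeying $W(r)\le C(1+|r-x|)e^{\lambda|r-x|}W(x)$. Writing $u=\bar u+z$ turns (\ref{current}) into $Mz=\bar q-q-3\bar uz^2-z^3$. If $\|q-\bar q\|_W\sup W$ is small, contraction yields a solution with
\begin{equation}\label{ell}
|z|_1\le CW\|q-\bar q\|_W .
\end{equation}
The same bound holds for the difference of two solutions in terms of the difference of their currents.

For part (a) take $\bar u=U$ and $W=\omega$. The current in (\ref{integ}) is bounded only if $v=-\lambda^3\int_0^\infty Fe^{-\lambda x}x\,dx$. With this choice,
\begin{equation}\label{lin0}
|F|\le\frac1{r\hat r}+\lambda^2\quad\Longrightarrow\quad |v|\le C\lambda^3\Lambda,\quad|q|\le C\omega .
\end{equation}
To see this, integrate from $0$ when $\lambda r\le1$ and from $\infty$ otherwise. The input $q=0$ gives $u=U$ and the bounded source $F=G(U^2)=r^{-2}+O(r^{-4})$. Its output has $\|q\|_\omega\le C$ and $v=-\lambda^3[\Lambda+O(1)]$.

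Now take two inputs in a fixed ball of $\|\cdot\|_\omega$, a distance $b$ apart. There $|P'(u)|\le C|1-u|\le C\nu$. By (\ref{ell}), their shifted sources differ by at most
\[
Cb\,\omega\Bigl(\lambda+\frac1r\Bigr)\le Cb\,\lambda\Lambda\Bigl(\frac1{r\hat r}+\lambda^2\Bigr).
\]
By (\ref{lin0}) the iteration contracts with constant $C\lambda\Lambda$, and $v$ changes by only $O(\lambda^4\Lambda^2)$. The fixed point $(u_\infty,q_\infty)$ gives a weak solution of (\ref{pde}), which is smooth by elliptic regularity. This proves (a).

For part (b) set
\[
\tau=\tanh\frac{R-r}{\sqrt2},\quad \bar u=\tau u_\infty,\quad \delta=\nu(R)\le2\lambda^{1/2},\quad k(r)=(1+\lambda r)e^{-\lambda r}.
\]
If $R\le\lambda^{-3/2}$ (range I), let $W=k(R)/k(r)$ and $\vartheta=1+\lambda R$. Otherwise (range II), let $W=e^{-\lambda(R-r)/2}$ and $\vartheta=1$. In both ranges $\vartheta\delta\le C\lambda^{1/2}$. The unknown is $\sigma=q-q_\infty$, with $\sigma(R)=-q_\infty(R)=O(\lambda\Lambda\delta)$. It obeys (\ref{integ}) with velocity $-\Delta v$ and with $F$ now the difference of the two sources. At $r=R$ this gives
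\begin{equation}\label{solv}
\frac{1-k(R)}{\lambda^2}\,\Delta v=\lambda\int_0^RFe^{-\lambda x}x\,dx-Re^{-\lambda R}\sigma(R).
\end{equation}
The linear estimate we need is
\begin{equation}\label{lin1}
|F|\le W\Bigl[b_0e^{r-R}+b_1\Bigl(\lambda+\frac1r\Bigr)\Bigr]
\quad\Longrightarrow\quad \|\sigma\|_W\le C\bigl(|\sigma(R)|+\lambda b_0+\lambda\vartheta b_1\bigr).
\end{equation}

In range I, $xe^{-\lambda x}W(x)=k(R)\,x/(1+\lambda x)$ is increasing, so
\begin{equation}\label{rangeI}
\int_0^r|F|e^{-\lambda x}x\,dx\le(b_0+\vartheta b_1)\,re^{-\lambda r}W(r).
\end{equation}
This bounds the contribution of $F$ to $\sigma$. The contribution of $\Delta v$ is bounded by (\ref{solv}), because $(1-k(r))(1+\lambda r)/(\lambda r)$ is comparable to $\min(\lambda r,1)$.

In range II, (\ref{solv}) gives
\begin{equation}\label{rangeII}
|\Delta v|\le C\lambda e^{-\lambda R/2}\bigl(|\sigma(R)|+\lambda b_0+\lambda b_1\bigr).
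\end{equation}
Then (\ref{lin1}) follows by integrating from $0$ when $\lambda r\le1$. When $\lambda r>1$ we integrate back from $R$, using $x/r\le1+\lambda(x-r)$.

Direct differentiation gives
\[
\bar q-q_\infty=(\tau-1)q_\infty-(1-\tau^2)\Bigl[\tau u_\infty(1-u_\infty^2)+\frac{2u_\infty'+u_\infty/r}{\sqrt2}\Bigr]
=O(\delta We^{r-R}).
\]
On a ball $\|\sigma\|_W\le C_1\lambda$, Eq.~(\ref{ell}) therefore yields $u=\bar u+z$ with $|z|_1\le C\delta W$. The source is
\[
F=\bigl[G(\bar u^2)-G(u_\infty^2)-\bar q+q_\infty\bigr]+\bigl[P(\bar u+z)-P(\bar u)\bigr]-Lz .
\]
The first bracket is $G(\tau^2)+O(\delta We^{r-R})$. The second is at most $C(e^{r-R}+\nu)|z|$. After the shift, which changes $\sigma$ by $O(\lambda\delta W)$, we thus have $F=G(\tau^2)$ plus a remainder with $b_0,b_1\le C\delta$.

The term $G(\tau^2)$ has $b_0\le C$ and $b_1=0$. By (\ref{lin1}), the ball is mapped into itself for a suitable fixed $C_1$ and small $\lambda$. The same estimates for differences give the Lipschitz constant $C\lambda\vartheta\le C\lambda^{1/2}$. So there is a fixed point, and its slope is positive on $(0,R)$.

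In range II, Eq.~(\ref{rangeII}) is the claimed bound. In range I we use
\[
\int_0^\infty G\bigl(\tanh^2(x/\sqrt2)\bigr)\,dx=2\sqrt2\int_0^1\frac{d\tau}{1+\tau^2}=\frac\pi{\sqrt2}.
\]
By (\ref{rangeI}), the right side of (\ref{solv}) equals $\lambda Re^{-\lambda R}[\pi/\sqrt2+O(\Lambda\delta+\vartheta\delta)]$. This proves (\ref{dv}). Since $W\le Ce^{-\lambda(R-r)/2}$, these mounds are conical out to radius $R-4\Lambda/\lambda$, when that is positive.

\medskip\noindent
{\em Mounds in arbitrary surroundings.}
Theorem 3 rests on a weighted spectral gap. Let $\rho=e^{-\lambda\hat r}$, let $\|\cdot\|$ be the norm of $L^2(\rho\,d^2x)$, and define
\begin{align*}
Q&=\int\rho\,\bigl[|\nabla^2\varphi|^2-(1-U^2)|\nabla\varphi|^2+2U^2(\partial_r\varphi)^2\bigr],\\
N^2&=\|\nabla^2\varphi\|^2+\|\nabla\varphi/\hat r\|^2+\|\varphi/\hat r^2\|^2+\lambda^2\|\varphi\|^2 .
\end{align*}
Integration by parts and the Cauchy--Schwarz inequality give
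\begin{equation}\label{interp}
\|\nabla\varphi\|+\|\nu\varphi\|\le C\lambda^{-1/2}N,\qquad\|\nu\nabla\varphi\|\le CN .
\end{equation}

\noindent
{\bf Lemma.} {\em Let $\lambda$ be small and $\varphi$ smooth with compact support. If $\int\rho\psi\varphi=0$ for $\psi=1,n_1,n_2$, then $N^2\le C\Lambda Q$.}

\smallskip
The proof adapts the mode-by-mode factorization known for the unweighted vortex \cite{vortex}. Since $\|\nabla^2\varphi\|^2\le Q+C\|\nabla\varphi/\hat r\|^2$, it suffices to bound the last three terms of $N^2$. All terms are diagonal in angular modes. For $\varphi=f(r)\cos(j\theta+\theta_0)$ put $A=f'$, $B=jf/r$ and $d\mu=\rho\,r\,dr$. Up to the angular normalization,
\[
Q=\int\Bigl[A'^2+B'^2+\frac{(jA-B)^2+(A-jB)^2}{r^2}-(1-U^2)(A^2+B^2)+2U^2A^2\Bigr]d\mu .
\]
We use two tools. The first, for a positive function $g$, is
\begin{equation}\label{gs}
\int A'^2d\mu=\int\Bigl[g^2\bigl((A/g)'\bigr)^2-\Bigl(g''+\frac{g'}r+\frac{\rho'}\rho g'\Bigr)\frac{A^2}g\Bigr]d\mu .
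\end{equation}
The boundary term at $r=0$ vanishes in the cases below. The second is
\begin{equation}\label{hardy}
\int(\lambda^2+\hat r^{-4})\,[\zeta-\zeta(1)]^2d\mu\le C\Lambda\int\zeta'^2d\mu .
\end{equation}
On $r<1$ this follows from $|\zeta-\zeta(1)|^2\le C\ln(1/r)\int\zeta'^2d\mu$. On $r>1$ it follows from Muckenhoupt's criterion \cite{muck}: the best constant is at most four times
\[
\sup_{r>1}\int_r^\infty(\lambda^2+\hat x^{-4})\,d\mu(x)\int_1^r\frac{dx}{x\rho(x)}\le C\Lambda .
\]

For $j\ne1$ apply (\ref{gs}) to $A$ and $B$ with $g=U$. The terms containing $\rho'U'\le0$ are favorable. Also $j^2(A^2+B^2)-4jAB\ge2j(A-B)^2$. Hence
\[
Q\ge\int\Bigl[U^2\bigl((A/U)'\bigr)^2+2U^2A^2+\frac{2j(A-B)^2}{r^2}\Bigr]d\mu .
\]
The first two terms control $\int A^2d\mu$, as for $M$ above. For $j\ge2$ the third then controls $\int B^2\hat r^{-2}d\mu$, and hence $f(1)^2\le CQ$. For $j=0$, the condition $\int f\,d\mu=0$ and (\ref{hardy}) give $f(1)^2\le C\Lambda Q$. In both cases (\ref{hardy}) with $\zeta=f$ completes the bound, uniformly in $j$.

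For $j=1$ write $f=U\zeta$. Apply (\ref{gs}) to $A$ with $g=A_0=U'$ and to $B$ with $g=B_0=U/r$. The equation for $U$ gives
\begin{align*}
A_0''+A_0'/r&=2(A_0-B_0)/r^2+(3U^2-1)A_0,\\
B_0''+B_0'/r&=2(B_0-A_0)/r^2+(U^2-1)B_0 .
\end{align*}
The potential terms then combine into
\[
\frac{2A_0B_0}{r^2}\Bigl(\frac A{A_0}-\frac B{B_0}\Bigr)^2=\frac{2U^3}{r^3U'}\,\zeta'^2\ge c\,\zeta'^2 .
\]
In both cases $|g'/g|\le C/\hat r$, so by (\ref{interp}) the terms with $\rho'$ are $O(\lambda^{1/2}N^2)$. Thus $\int\zeta'^2d\mu\le CQ+C\lambda^{1/2}N^2$.

The orthogonality condition reads $\int U^2\zeta\,d\mu=0$. With (\ref{hardy}) it gives $\int(\lambda^2+\hat r^{-4})\zeta^2d\mu\le C\Lambda\int\zeta'^2d\mu$. Finally $|A|+|B|\le C(|\zeta'|+|\zeta|/\hat r)$, so $N^2\le C\Lambda(Q+\lambda^{1/2}N^2)$. Absorbing the last term proves the Lemma.

\smallskip
We now prove Theorem 3 by the standard method of modulated parameters. Let $\chi$ be a radial cutoff, equal to $1$ for $r\le R-2$ and to $0$ for $r\ge R-1$. Put $\eta=\lambda^{3/4}\Lambda$ and
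\[
\phi(\mathbf x,t)=h(\mathbf X(t)+\mathbf x,t)-v_\infty t-a(t)-H(r),\qquad\varphi=\chi\phi .
\]
We choose $a$ and $\mathbf X$ so that $\varphi$ satisfies the conditions of the Lemma.

The conditions for $\psi=n_1,n_2$ say that $\Psi(\mathbf X)=\int\rho\chi\,\mathbf n\,h(\mathbf X+\mathbf x,t)\,d^2x$ vanishes. By (\ref{conical}), $|\Psi(\mathbf y)|\le C\eta\lambda^{-2}$, and the Jacobian of $\Psi$ is $-\pi\lambda^{-2}[I+o(1)]$ on $|\mathbf X-\mathbf y|\le1$. Here $o(1)$ refers to $\lambda\to0$. So $\Psi$ has a unique zero there. This zero is $C^1$ in time and obeys $|\mathbf X-\mathbf y|\le C\eta$. The condition for $\psi=1$ then fixes $a$. It follows that
\begin{equation}\label{apriori}
|\nabla\phi|\le C\eta\nu,\qquad|\phi(0,t)|\le C\eta\Lambda,\qquad\|\varphi\|\le C\eta\Lambda/\lambda .
\end{equation}

Subtracting the equation for the cone and using the mean value theorem, we obtain
\begin{equation}\label{phi}
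\partial_t\varphi=-\Delta^2\varphi+\nabla\cdot(\mathcal A\nabla\varphi)+\lambda\mathbf b\cdot\nabla\varphi
-\chi\bigl[\dot a+\dot{\mathbf X}\cdot(\mathbf n+O(\eta\nu))\bigr]+\mathcal S ,
\end{equation}
where
\[
\mathcal A=(U^2-1)I+2\,\mathbf n\otimes\mathbf n+O(\eta\nu),\qquad
\mathbf b=-\frac{8\,\mathbf n}{(1+U^2)^2}+O(\eta\nu).
\]
The commutator with $\chi$ has the form $\mathcal S=\sum_{|i|\le2}\partial^iS_i$. Each $S_i$ is supported in $R-2\le r\le R-1$ and bounded by $C(|\phi|+|\nabla\phi|)\le CR$. Hence $\|S_i\|\le C\mathcal B$, where $\mathcal B=R^{3/2}e^{-\lambda R/2}$. The surroundings enter only through this term.

Test (\ref{phi}) with $\rho\psi$ for $\psi=1,n_1,n_2$. The left side vanishes. The matrix multiplying $(\dot a,\dot{\mathbf X})$ is $-2\pi\lambda^{-2}[\mathrm{diag}(1,\frac12,\frac12)+o(1)]$. The first three derivatives of $\rho\psi$ are $O(\nu\rho)$, so the other terms are at most $C\int\rho\nu|\nabla\varphi|+C\mathcal B/\lambda$. Therefore
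\begin{equation}\label{mod}
|\dot a|+|\dot{\mathbf X}|\le C\lambda(N+\mathcal B).
\end{equation}

Next test (\ref{phi}) with $\rho\varphi$. The decay rate of $\rho$ was chosen so that
\[
\mathcal A\nabla\hat r+\mathbf b=O(\hat r^{-2}+\eta\nu).
\]
The drift term therefore cancels, to leading order, the term from differentiating $\rho$ in $\nabla\cdot(\mathcal A\nabla\varphi)$. By (\ref{interp}), the first three terms of (\ref{phi}) give $-Q$ up to an error
\[
C\lambda\bigl(\|\nabla\varphi\|+\|\nu\varphi\|\bigr)\|\nabla^2\varphi\|
+C\eta\!\int\!\rho\nu|\nabla\varphi|^2
+C\lambda\!\int\!\rho(\hat r^{-2}+\eta\nu)|\varphi||\nabla\varphi|
\le C\lambda^{1/4}\Lambda N^2 .
\]
By orthogonality and (\ref{mod}), the bracket in (\ref{phi}) contributes at most
\[
C(|\dot a|+|\dot{\mathbf X}|)\bigl(\|1-\chi\|+\eta\|\nu\|\bigr)\|\varphi\|\le C\eta\Lambda^{1/2}(N+\mathcal B)N .
\]
The term $\mathcal S$ contributes at most $C\mathcal BN/\lambda$. With $\beta=\Lambda\mathcal B/\lambda$, the Lemma now gives
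\[
\Lambda\frac d{dt}\|\varphi\|^2\le-cN^2+C\beta^2 .
\]
Put $Y=(\|\varphi\|^2+\beta^2/\lambda^2)^{1/2}$. Since $N^2+\beta^2\ge\lambda YN$ and $Y\ge\beta/\lambda$, we have $\Lambda\dot Y\le-c\lambda N+C\lambda\beta$. Integrating, and using (\ref{mod}) and (\ref{apriori}),
\[
\int_0^t(|\dot a|+|\dot{\mathbf X}|)\,dt'\le C\lambda^{-1/4}\Lambda^3+C\Lambda\mathcal B\,t .
\]
For $R\ge12\Lambda/\lambda$ and small $\lambda$ we have $C\Lambda\mathcal B\le e^{-\lambda R/3}$. Finally, $\mathbf y-\mathbf X$ and $h_{\rm tip}-v_\infty t-a$ are both $O(\eta\Lambda)$. This proves (\ref{frozen}).

\medskip\noindent
{\em The end of fast coarsening.}
The screening has a simple origin, visible in the term $-\lambda q$ that leads to (\ref{integ}). A current on a flank changes its slope. This changes the desorption rate, and the change absorbs the current over a distance $1/\lambda$. The extra loss in a valley is therefore made up by a band of that width, and the tip hardly feels it.

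Consider an array of mounds with tips at $\mathbf y_i$ and tip heights $h_i$. Define its clearance as
\[
d=\tfrac12\min_{i\ne j}\bigl(|\mathbf y_i-\mathbf y_j|-|h_i-h_j|\bigr).
\]
For ideal cones of unit slope this is the least distance from a tip to a valley. It falls to zero when a mound is buried.

\smallskip\noindent
{\bf Corollary.} {\em Let $\lambda$ be small and $d_0=d(0)\ge48\Lambda/\lambda$. If every mound stays conical out to radius $d(t)/2$, then $d$ cannot fall to $d_0/2$ before the time $(d_0/4)\,e^{\lambda d_0/12}$.}

\smallskip
Indeed, until $d$ first reaches $d_0/2$, Theorem 3 applies with $R=d_0/4$. It gives $d_0-d(t)\le\lambda^{-1/2}+te^{-\lambda d_0/12}$. The bound holds for any number and arrangement of mounds, however unequal their sizes. The lifetime estimated in Ref.~\cite{srk} was $d_0^2/\alpha^2$.

To pass from lifetimes to a growth law we use the single-scale hypothesis of Ref.~\cite{srk}, $t\sim\xi/\Delta v(\xi)$. This step is a scaling argument, not a theorem. With (\ref{dv}) it gives $e^{\lambda\xi}-1-\lambda\xi\sim\lambda^3t$, that is,
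\[
\xi\sim\alpha\,t^{1/2}\quad(t\ll\alpha^{-6}),\qquad\qquad
\xi\sim\alpha^{-2}\ln(\alpha^6t)\quad(t\gg\alpha^{-6}).
\]
Beyond the range of (\ref{dv}), Theorems 2 and 3 still give $\xi=O(\lambda^{-1}\ln t)$ under the same hypothesis. For the parameters simulated in Ref.~\cite{srk}, $1/\lambda$ lies between about 13 and 126, so the crossover should be numerically accessible.

Theorems 1 and 2 are unconditional. Theorem 3 and the Corollary assume (\ref{conical}), a quantitative form of the conical morphology reported in Ref.~\cite{srk}. We have not proved that generic initial data reach this morphology or keep it. Shot noise and the lattice model are not treated.

In summary, the size dependence of the growth velocity that drives fast coarsening is cut off exponentially at the length $12/\alpha^2$. Larger conical mounds all rise at one velocity, selected by their tips, and survive for exponentially long times. The mechanism proposed for the $t^{1/2}$ law therefore acts only over a finite range of mound sizes.

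\end{document}
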